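\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\G}{\mathcal{G}_{m,d}}

\begin{document}

\title{A Short Proof of the Tightness of a Spectral Inequality on Edge-Disjoint Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cioab\u{a}, Ostuni, Park, Potluri, Wakhare, and Wong showed that an eigenvalue condition of Liu, Hong, Gu, and Lai for edge-disjoint spanning trees is essentially tight. For all $d\ge 2m+2\ge 4$, they gave a $d$-regular graph $\G$ with at most $m$ edge-disjoint spanning trees and $d-\frac{2m+1}{d+1}\le\lambda_2(\G)<d-\frac{2m+1}{d+3}$. Their proof computes the characteristic polynomial in terms of Chebyshev polynomials and then applies Graeffe's method. We give a short, self-contained proof, which uses the eigenvalue equation and one application of the Cauchy--Schwarz inequality. As a consequence of the method, the same bounds hold however the matchings in the construction are arranged.
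\end{abstract}

\maketitle

\section{Introduction}

For a finite simple graph $G$, write $\lambda_2(G)$ for the second largest eigenvalue of its adjacency matrix and $\sigma(G)$ for the largest number of pairwise edge-disjoint spanning trees it contains. If $G$ is regular, then $\lambda_2(G)$ is the maximum of the Rayleigh quotient over nonzero vectors whose entries sum to zero, and the maximum is attained at an eigenvector \cite{BH}. In response to a question of Seymour, Cioab\u{a} and Wong \cite{CW} found conditions on $\lambda_2$ that force a regular graph to have two or three edge-disjoint spanning trees, and they conjectured the general form. Liu, Hong, Gu, and Lai proved the conjecture, without assuming regularity.

\begin{thm}[\cite{LHGL}]\label{sufficient}
For an integer $m\ge1$, every graph $G$ with minimum degree $\delta\ge 2m+2$ and $\lambda_2(G)<\delta-\frac{2m+1}{\delta+1}$ has $\sigma(G)\ge m+1$.
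\end{thm}

Cioab\u{a}, Ostuni, Park, Potluri, Wakhare, and Wong showed that there is little room for improvement. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[\cite{COPPWW}]\label{main}
Let $d\ge 2m+2\ge4$. The $d$-regular graph $\G$ of Section \ref{construction} satisfies $\sigma(\G)\le m$ and
\[
d-\frac{2m+1}{d+1}\le\lambda_2(\G)<d-\frac{2m+1}{d+3}.
\]
\end{thm}

The case $m=1$ and a variant $\mathcal{H}_d$ of the case $m=2$ go back to \cite{CW}, where the whole spectrum is found from an equitable partition. Wong \cite{Wong} treated $m=3$. The only earlier proof for general $m$ that we know of is the one in \cite{COPPWW}. It deduces the lower bound from Theorem \ref{sufficient}. For the upper bound, it splits the adjacency matrix into blocks indexed by roots of unity, evaluates their determinants through identities for Chebyshev polynomials, applies Graeffe's method to the five leading coefficients, and verifies a polynomial inequality in $m$ and $d$ for $m\ge2$. The case $m=1$ is quoted from earlier work. Theorem \ref{main} is also the spectral input to the proof in \cite{COPPWW} that a rigidity condition of Cioab\u{a}, Dewar, and Gu \cite{CDG} is essentially tight.

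In Section \ref{graph}, we recall the construction and bound $\sigma(\G)$. In Section \ref{matrix}, we express the adjacency matrix through the Laplacians of two matchings and obtain the lower bound on $\lambda_2$. In Section \ref{bound}, we obtain the upper bound, for all $m$ and $d$ at once, by comparing an eigenvector with its vector of sums over the cliques. No characteristic polynomial is needed, and neither is Theorem \ref{sufficient}. Section \ref{other} contains an extension that is not used in the proof.

\section{Graph Construction}\label{graph}

\subsection{Construction}\label{construction}
Throughout, $d\ge 2m+2\ge4$ and $k=2m+1$. The graph $\G$ of \cite{COPPWW} is built from $k$ disjoint cliques on the vertex sets $H_i=\{(i,j)\mid 0\le j\le d\}$, where $i\in\mathbb{Z}_k$. For $1\le s\le m$, put $a_{i,s}=(i,2s-1)$ and $b_{i,s}=(i,2s-2)$. Delete the edges of $E_0$ and add the edges of $E'$, where
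\[
E_0=\{a_{i,s}b_{i,s}\mid i\in\mathbb{Z}_k,\ 1\le s\le m\},\qquad
E'=\{a_{i,s}b_{i+s,s}\mid i\in\mathbb{Z}_k,\ 1\le s\le m\}.
\]
These are two matchings that cover the same vertices, so $\G$ is $d$-regular. Since $\pm1,\ldots,\pm m$ lists each nonzero element of $\mathbb{Z}_k$ once, exactly one edge joins any two of the sets $H_i$.

\subsection{Spanning Trees}\label{trees}
A spanning tree must connect the $2m+1$ sets $H_i$, so it uses at least $2m$ edges of $E'$. As $|E'|=m(2m+1)<2m(m+1)$, we have $\sigma(\G)\le m$. This is the same count as in \cite{COPPWW}, and it is the easy direction of the Nash-Williams/Tutte theorem \cite{NW,Tutte}.

\section{Adjacency Matrix}\label{matrix}

Let $A$ be the adjacency matrix of $\G$, and let $J$ be the block diagonal matrix with an all ones block on each $H_i$. Let $M$ and $N$ be the Laplacian matrices of the matchings $E_0$ and $E'$, regarded as graphs on the whole vertex set. Their diagonals agree, so
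\begin{equation}\label{decomp}
A+I=J+M-N.
\end{equation}
The Laplacian of a matching is a direct sum of blocks $\left[\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right]$ and a zero matrix. Hence $M$ and $N$ are positive semidefinite with eigenvalues in $\{0,2\}$, and
\[
M^2=2M,\qquad N^2=2N.
\]
Recall that the quadratic form of a Laplacian is the sum of the squared differences across the edges. All that we need about the arrangement of the two matchings is in the following lemma.

\begin{lem}\label{forms}
Let $u$ be a real vector that takes the constant value $u_i$ on each $H_i$, with $\sum_i u_i=0$. Put $q=\sum_i u_i^2$. Then
\[
Mu=0,\qquad u^TNu=kq,\qquad u^TNMNu=kq.
\]
\end{lem}

\begin{proof}
Each edge of $E_0$ lies within one $H_i$, so $Mu=0$. One edge of $E'$ joins each pair of sets $H_i,H_j$, so
\[
u^TNu=\sum_{\{i,j\}}(u_i-u_j)^2=k\sum_i u_i^2-\Big(\sum_i u_i\Big)^2=kq.
\]
The vector $Nu$ has entry $u_i-u_{i+s}$ at $a_{i,s}$ and entry $u_i-u_{i-s}$ at $b_{i,s}$. Therefore
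\[
(Nu)^TM(Nu)=\sum_{i\in\mathbb{Z}_k}\sum_{s=1}^m(u_{i+s}-u_{i-s})^2.
\]
Since $k$ is odd, every pair of distinct elements of $\mathbb{Z}_k$ has a unique midpoint $i$, and so it occurs exactly once as $\{i-s,i+s\}$. Thus this sum is also $kq$.
\end{proof}

Take any nonzero $u$ as in Lemma \ref{forms}. Its entries sum to zero, $Ju=(d+1)u$, and $u^Tu=(d+1)q$. By \eqref{decomp},
\begin{equation}\label{lower}
\lambda_2(\G)\ge\frac{u^TAu}{u^Tu}=d-\frac{k}{d+1},
\end{equation}
which is the lower bound of Theorem \ref{main}. This is the usual quotient matrix argument \cite{Haemers,CW}, written with a test vector.

\section{Bounding the second eigenvalue}\label{bound}

Write $\lambda=\lambda_2(\G)$ and $\mu=d-\lambda$. Since $k\le d-1$ and $d\ge4$, inequality \eqref{lower} gives
\begin{equation}\label{crude}
\lambda\ge d-1+\frac{2}{d+1}\ge\frac{17}{5}.
\end{equation}
We must show that $k<\mu(d+3)=\mu(\lambda+3+\mu)$. The next lemma has this form, with $1/(\lambda-1)$ in place of the last $\mu$.

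\begin{lem}\label{key}
We have
\[
k\le\mu\left(\lambda+3+\frac{1}{\lambda-1}\right).
\]
\end{lem}

\begin{proof}
Let $x$ be a real eigenvector for $\lambda$ whose entries sum to zero, and let $u=Jx$. On $H_i$, the vector $u$ takes the constant value $u_i=\sum_{v\in H_i}x_v$, so Lemma \ref{forms} applies to it. With $q=\sum_i u_i^2$, we have $u^Tx=q$ and $u^Tu=(d+1)q$. By \eqref{decomp}, the eigenvalue equation reads
\begin{equation}\label{eigen}
(\lambda+1)x=u+Mx-Nx.
\end{equation}
If $u$ were zero, then $(\lambda+1)x^Tx\le x^TMx\le2x^Tx$, contrary to \eqref{crude}. Hence $q>0$.

Multiplying \eqref{eigen} on the left by $u^T$, by $M$, and by $N$ gives, respectively,
\[
u^TNx=\mu q,\qquad (\lambda-1)Mx=-MNx,\qquad (\lambda+3)Nx-NMx=Nu.
\]
Substitute the second equation into the third to get
\[
Wx=Nu,\qquad\text{where}\quad W=(\lambda+3)N+\frac{NMN}{\lambda-1}.
\]
The symmetric matrix $W$ is positive semidefinite, because $N$ and $M$ are and $\lambda>1$. By the equations above and Lemma \ref{forms},
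\[
x^TWx=x^TNu=\mu q,\qquad u^TWx=u^TNu=kq,\qquad u^TWu=\left(\lambda+3+\frac{1}{\lambda-1}\right)kq.
\]
The lemma is now the Cauchy--Schwarz inequality $(u^TWx)^2\le(x^TWx)(u^TWu)$, divided by $kq^2$.
\end{proof}

Both steps are instances of standard devices. Eliminating $Mx$ amounts to taking a Schur complement, a tool that \cite{COPPWW} uses to evaluate determinants. Testing $Wx=Nu$ against a trial vector is the estimate behind the variational principles for electrical networks \cite{DS}. As a check, for $m=1$ the case of equality in Lemma \ref{key} reads $\lambda^3+(2-d)\lambda^2+(1-2d)\lambda+2d-3=0$, which is the equation for $\lambda_2(\mathcal{G}_{1,d})$ found in \cite{CW}.

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{trees} and \eqref{lower}, only the upper bound on $\lambda$ remains. Lemma \ref{key} shows that $\mu>0$, and \eqref{crude} gives $\frac{1}{\lambda-1}\le\frac{5}{12}<\frac45\le2\lambda-6$. Therefore
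\[
3\le k\le\mu\left(\lambda+3+\frac{1}{\lambda-1}\right)<3\mu(\lambda-1),
\]
so $\frac{1}{\lambda-1}<\mu$. Putting this back into Lemma \ref{key} yields
\[
k<\mu(\lambda+3+\mu)=\mu(d+3),
\]
that is, $\lambda<d-\frac{2m+1}{d+3}$.
\end{proof}

\section{Application to Other Matchings}\label{other}

The circulant structure of $\G$ entered the proof only through the last identity of Lemma \ref{forms}. Say that a $d$-regular graph has \textit{type $(m,d)$} if it arises from $k=2m+1$ disjoint copies of $K_{d+1}$ by deleting a matching of size $m$ from each copy and adding one edge between every two copies. Both $\G$ and the graph $\mathcal{H}_d$ of \cite{CW} (for $m=2$) are examples.

\begin{thm}\label{general}
For $d\ge2m+2\ge4$, every graph $G$ of type $(m,d)$ satisfies the conclusions of Theorem \ref{main}. Moreover,
\[
0<\left(d-\frac{k}{d+3}\right)-\lambda_2(G)\le\frac{k^2}{(d+1)^2(d+3)}.
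\]
\end{thm}

\begin{proof}
Use the earlier notation for $G$. By regularity, the added edges form a matching on the same vertices as the deleted edges. Hence Section \ref{trees}, the first two identities of Lemma \ref{forms}, and \eqref{decomp}, \eqref{lower}, \eqref{crude} remain valid. So does the proof of Lemma \ref{key}, apart from the value of $u^TWu$.

We first show that $k<\mu(d+3)$. The only graph of type $(1,d)$ is $\mathcal{G}_{1,d}$, so assume $m\ge2$, in which case $\lambda>5$ by \eqref{crude}. A deleted edge in $H_i$ whose ends have neighbors in $H_j$ and $H_\ell$, where $j,\ell\ne i$, contributes $(u_j-u_\ell)^2\le2u_j^2+2u_\ell^2$ to $u^TNMNu$. For fixed $i$, each index other than $i$ appears once in this way, so $u^TNMNu\le2kq$. The Cauchy--Schwarz inequality for $W$ now gives $\mu>0$ and
\[
5\le k\le\mu\left(\lambda+3+\frac{2}{\lambda-1}\right)<\frac52\,\mu(\lambda-1).
\]
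Thus $\frac{2}{\lambda-1}<\mu$, and again $k<\mu(\lambda+3+\mu)=\mu(d+3)$.

For the other inequality, let $m\ge1$ and note that $(\lambda+3)x^TNx\le x^TWx=\mu q$. The Cauchy--Schwarz inequality for $N$ gives
\[
\mu^2q^2=(u^TNx)^2\le(u^TNu)(x^TNx)\le\frac{k\mu q^2}{\lambda+3}.
\]
Hence $\mu(\lambda+3)\le k$, or equivalently $\mu(d+3)-k\le\mu^2$. Finally, $\mu\le k/(d+1)$ by \eqref{lower}.
\end{proof}

For fixed $m$, the interval in Theorem \ref{main} has length of order $d^{-2}$, while Theorem \ref{general} places $\lambda_2$ within $O(d^{-3})$ of its upper end. This explains the convergence that was observed numerically in \cite{COPPWW}.

\section{Open Problem}

The authors of \cite{COPPWW} ask for the exact threshold on $\lambda_2$ that forces $m+1$ edge-disjoint spanning trees in a $d$-regular graph, and we do not settle that question. Theorem \ref{general} shows that rearranging the matchings can change $\lambda_2$ only slightly, and it suggests a narrower one: does $\G$ minimize $\lambda_2$ among the graphs of type $(m,d)$?

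\end{document}
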